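\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{exam}[thm]{Example}

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Soft maps and bundles of idempotent measures]
{Soft maps and trivial bundles of idempotent probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54B30, 57N20; Secondary 54C55, 54C65, 28A33}

\begin{abstract}
The functor $I$ of idempotent probability measures is known to preserve open surjections. We determine all maps $f\colon X\to Y$ of compact Hausdorff spaces for which $I(f)$ is soft, and all those for which $I(f)$ is a trivial bundle whose fiber is a cube. The map $I(f)$ is soft if and only if $f$ is $0$-soft, the fibers of $f$ have weight at most $\omega_1$, and $Y$ is locally metrizable at every point with a nondegenerate fiber. It is a trivial Hilbert cube bundle if and only if $X$ is metrizable, $f$ is open and onto, and some continuous function on $X$ is Lipschitz on no fiber of $f$. No restriction on dimension is imposed, and for metrizable compacta the same criterion holds for the probability measure functor. In particular, a question of Bazylevych, Repov\v s and Zarichnyi has an affirmative answer.
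\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the geometry of the maps $I(f)\colon I(X)\to I(Y)$ between spaces of idempotent probability (Maslov) measures. M.~Zarichnyi \cite{Z} proved that $I$ is a normal functor in the category of compact Hausdorff spaces and that $I(f)$ is open for every open surjection $f$. This is the idempotent version of the theorem of Ditor and Eifler \cite{DE} on the probability measure functor $P$. Two stronger properties of a map are to be soft in the sense of E.~Shchepin \cite{S1} and to be the projection of a product along a cube. Our aim is to find exactly when $I(f)$ has each of them.

For open surjections of metrizable compacta the map $I(f)$ is soft; see \cite[Theorem 6.1]{BRZ} and \cite[Theorem 4.1]{R}. Outside the metrizable case, T.~Radul \cite{R} settled the case of constant maps: $I(X)$ is an absolute retract if and only if $X$ is openly generated and has weight at most $\omega_1$. We treat arbitrary maps. Theorem \ref{t:soft} says that $I(f)$ is soft if and only if $f$ is $0$-soft, its fibers have weight at most $\omega_1$, and the set of points with nondegenerate fibers is locally metrizable. The last restriction comes from the failure of openness of the marginal map, first observed in \cite{Z}.

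V.~Fedorchuk \cite{F} proved that $P(f)$ is a trivial bundle with fiber the Hilbert cube $Q$ whenever $f$ is an open map of finite-dimensional metric compacta with infinite fibers. He also showed that $X$ may be infinite-dimensional if the fibers have no isolated points. An example of A.~Dranishnikov \cite{D} shows that the hypothesis on dimension cannot simply be dropped. Bazylevych, Repov\v s and Zarichnyi \cite{BRZ} proved that $I(X)$ is homeomorphic to $Q$ for infinite metrizable $X$, adapted Dranishnikov's example to $I$, and asked whether Fedorchuk's theorem holds for $I$.

Our main result, Theorem \ref{t:Q}, is a necessary and sufficient condition which is valid in all dimensions and is the same for both functors. For a map $f\colon X\to Y$ of metric compacta, each of the maps $I(f)$ and $P(f)$ is a trivial $Q$-bundle if and only if $f$ is an open surjection and there is a continuous function on $X$ whose restriction to no fiber is Lipschitz. Such a function exists if the fibers are infinite and $Y$ is a $C$-space, for instance a finite-dimensional space. This answers the question of \cite{BRZ} and extends Fedorchuk's theorem. Sufficiency of the condition rests on the Toru\'nczyk--West theorem \cite{TW}. For necessity we have to pass from a topological trivialization to a linear one. The argument (Lemma \ref{l:key}) is modelled on the classical proof of the Freudenthal suspension theorem, in which the preimages of the two poles are separated by general position.

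It is also shown in \cite{BRZ} that $I(X)$ is a Tychonov cube for every openly generated character-homogeneous compactum $X$ of weight $\omega_1$. In Theorem \ref{t:tych} we characterize the maps $f$ for which $I(f)$ is a trivial bundle with fiber a nonmetrizable cube. For the functor $P$ and dyadic $Y$ this problem was solved in \cite{F}.

\section{Preliminaries}\label{s:prel}

A \emph{compactum} is a compact Hausdorff space, $w(X)$ is the weight of $X$, and $C(X)$ carries the sup-norm. Maps are assumed to be continuous.

The space $I(X)$ consists of the functionals $\mu\colon C(X)\to\mathbb R$ such that $\mu(0)=0$, $\mu(\varphi+c)=\mu(\varphi)+c$ for $c\in\mathbb R$, and $\mu(\max\{\varphi,\psi\})=\max\{\mu(\varphi),\mu(\psi)\}$. It has the weak* topology, and $I(f)(\mu)(\varphi)=\mu(\varphi f)$. If $\lambda_i\in[-\infty,0]$ and $\max\lambda_i=0$, then $\bigoplus_{i=1}^n\lambda_i\odot\mu_i$ is the measure $\varphi\mapsto\max_i(\lambda_i+\mu_i(\varphi))$. The map $I(f)$ preserves these combinations.

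We use the following facts from \cite{Z}. The space $I(X)$ is a compactum, and its elements are nonexpanding functionals. The functor $I$ commutes with inverse limits and preserves embeddings, surjections and the weight of infinite compacta. For closed $A\subset X$ we regard $I(A)$ as a subset of $I(X)$ and say that its elements are \emph{supported in} $A$.

Every $\mu\in I(X)$ has a unique \emph{density}, that is, an upper semicontinuous function $d_\mu\colon X\to[-\infty,0]$ such that
$$\mu(\varphi)=\max(d_\mu+\varphi),\qquad\varphi\in C(X).$$
Every upper semicontinuous function with maximum $0$ is a density. The measure $\mu$ is supported in $A$ if and only if $d_\mu=-\infty$ outside $A$, and
$$d_{I(f)(\mu)}(y)=\max\{d_\mu(x)\mid x\in f^{-1}(y)\},$$
where $\max\emptyset=-\infty$ (see \cite{A} and \cite[Section 2]{R}). In particular, $I(f)^{-1}(\delta_y)=I(f^{-1}(y))$.

Let $f\colon X\to Y$ be an open surjection of compacta and $\varphi\in C(X)$. Then the function
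$$f_*\varphi(y)=\max\{\varphi(x)\mid x\in f^{-1}(y)\}$$
is continuous. Hence
$$U_\varphi(f)=\{y\in Y\mid \varphi\text{ is not constant on }f^{-1}(y)\}$$
is an open $\sigma$-compact set. The union of all these sets is
$$N(f)=\{y\in Y\mid |f^{-1}(y)|>1\}.$$

Note that an arbitrary surjection of compacta is open at every point which is the only point of its fiber. Also, if $gh$ is open and $h$ is onto, then $g$ is open.

\begin{defin}[\cite{S1}]
A map $f\colon X\to Y$ of compacta is \emph{soft} (respectively, \emph{$0$-soft}) if the following holds for every compactum (respectively, zero-dimensional compactum) $Z$ and every closed $A\subset Z$: given maps $g\colon A\to X$ and $h\colon Z\to Y$ with $fg=h|A$, there is an extension $G\colon Z\to X$ of $g$ with $fG=h$.
\end{defin}

Allowing paracompact $Z$ gives the same notion, by passage to $\beta Z$. A $0$-soft map is open and onto. Both properties are stable under pullbacks. If all short projections of a continuous well-ordered inverse system are soft ($0$-soft), then so are the limit projections.

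A map $f\colon X\to Y$ is a \emph{trivial $K$-bundle} if there is a homeomorphism $X\to Y\times K$ carrying $f$ to the projection. If $K$ is a cube, such a map is soft.

\begin{thm}[Toru\'nczyk--West \cite{TW}]\label{t:TW}
Let $p\colon E\to B$ be a soft map of compact metric absolute retracts. Suppose that there are maps $g_1,g_2\colon E\to E$, arbitrarily close to the identity, such that $pg_1=pg_2=p$ and $g_1(E)\cap g_2(E)=\emptyset$. Then $p$ is a trivial $Q$-bundle.
\end{thm}

\section{Open maps of idempotent probability measures}

Part (1) of the next lemma extends an observation of Radul \cite{R}. Part (2) develops the example with marginals from \cite{Z}.

\begin{lemma}\label{l:marg}
Let $q_j\colon X\to K_j$, $j\in J$, be maps of compacta. Suppose that the map $M(\mu)=(I(q_j)(\mu))_{j\in J}$ is open as a map of $I(X)$ onto its image.
\begin{enumerate}
\item The map $q=(q_j)_{j\in J}$ is open as a map of $X$ onto its image. The same holds with $P$ in place of $I$.
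\item If $J=\{1,2\}$, then for every $x\in X$ one of the fibers $q_1^{-1}q_1(x)$, $q_2^{-1}q_2(x)$ contains the other.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $O$ be a neighborhood of $x$. Choose $\varphi\in C(X)$ with $\varphi(x)=1$ and $\varphi=0$ outside $O$. If $q(x')$ is close to $q(x)$, then $M(\delta_{x'})=M(\mu)$ for some $\mu$ with $\mu(\varphi)>0$. This $\mu$ is supported in $q^{-1}q(x')$, so that $q^{-1}q(x')$ meets $O$.

(2) Otherwise there are points $x_1,x_2$ outside $A=q^{-1}q(x)$ with $q_1(x_1)=q_1(x)$ and $q_2(x_2)=q_2(x)$. Put $\mu=\delta_{x_1}\oplus\delta_{x_2}$ and $\mu_t=\delta_x\oplus(-t)\odot\mu$ for $t>0$. Then $M(\mu_t)\to M(\mu)$ as $t\to0$. The density of $I(q_j)(\mu_t)$ vanishes only at $q_j(x)$. Hence, if $M(\nu)=M(\mu_t)$, then $d_\nu$ attains its maximum $0$ in $A$. Take $\varphi\in C(X)$ equal to $1$ on $A$ and to $0$ at $x_1,x_2$. Then $\nu(\varphi)\ge1$ for all such $\nu$, while $\mu(\varphi)=0$. This contradicts the openness of $M$.
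\end{proof}

The following statement is known \cite{Z,BRZ,R}. We give a short direct proof, which does not use Milyutin maps.

\begin{prop}\label{p:open}
If $f\colon X\to Y$ is an open surjection of compacta, then $I(f)$ is open. If moreover $X$ is metrizable, then $I(f)$ is soft.
\end{prop}

\begin{proof}
For $u\in C(X)$, the formula
$$\sigma_u(\nu)(\varphi)=\nu(f_*(\varphi+u)-f_*u)=\max_{x\in X}\bigl(\varphi(x)+u(x)+d_\nu(f(x))-f_*u(f(x))\bigr)$$
defines a continuous section $\sigma_u\colon I(Y)\to I(X)$ of $I(f)$. Let $\nu=I(f)(\mu)$ and let $u$ run through the downward directed set of continuous majorants of $d_\mu$. By compactness, $f_*u$ decreases pointwise to $d_\nu$, and $\max(\varphi+u)$ decreases to $\mu(\varphi)$. We have $\sigma_u(\nu)(\varphi)\le\max(\varphi+u)$. At a point $x$ where $\varphi+d_\mu$ is maximal, the expression under the maximum above tends to $\mu(\varphi)$. Thus $\sigma_u(\nu)\to\mu$. So continuous sections pass through a dense subset of every fiber of $I(f)$, and $I(f)$ is open.

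Let $X$ be metrizable and let $(\varphi_k)$ be dense in $C(X)$. Metrize $I(X)$ by
$$D(\mu,\mu')=\max_k\min\{1/k,\,|\mu(\varphi_k)-\mu'(\varphi_k)|\}.$$
The value of $\bigoplus\lambda_i\odot\mu_i$ at $\varphi$ lies between $\min_i\mu_i(\varphi)$ and $\max_i\mu_i(\varphi)$. Hence $D$-balls are closed under these combinations.

We now imitate Dugundji's extension formula. Let $g\colon A\to I(X)$ and $h\colon Z\to I(Y)$ be as in the definition of softness. Embedding $I(X)$ in $Q$ and mapping $Z$ to $Q\times I(Y)$, we reduce to the case where $Z$ is metric and $A\neq\emptyset$. For $z\notin A$ let $r(z)=\dist(z,A)$, let $a(z)\in A$ be a nearest point, and put
$$\varepsilon(z)=r(z)+D\bigl(g(a(z)),I(f)^{-1}(h(z))\bigr).$$
Since $I(f)$ is open, $\varepsilon(z)\to0$ as $r(z)\to0$. Choose a section $\sigma^z$ of $I(f)$ and a neighborhood $O_z$ of $z$, lying in the ball of radius $r(z)/2$ about $z$, such that $D(\sigma^zh(z'),g(a(z)))<\varepsilon(z)$ for $z'\in O_z$. Let $(\chi_i)$ be a locally finite partition of unity on $Z\setminus A$ with $\chi_i$ supported in $O_{z_i}$. Put $G=g$ on $A$ and
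$$G(z)=\bigoplus_i\ln\frac{\chi_i(z)}{\max_j\chi_j(z)}\odot\sigma^{z_i}h(z),\qquad z\notin A.$$
Then $I(f)G=h$ and $G$ is continuous on $Z\setminus A$. If $z\to a\in A$, then all $z_i$ with $\chi_i(z)>0$ tend to $a$ uniformly. Hence the measures in the sum tend to $g(a)$ uniformly, and so does $G(z)$.
\end{proof}

In particular, $I(X)$ is an absolute retract for metrizable $X$.

\section{Soft maps of idempotent probability measures}

We need a form of the spectral description of $0$-soft maps due to Haydon \cite{H} and Shchepin \cite{S2}. Since our base is an arbitrary compactum, we include the proof.

\begin{lemma}\label{l:haydon}
Let $\pi\colon E\to B$ be a surjection of compacta, and let $(e_t)_{t\in T}$ be a family in $C(E)$ separating the points of every fiber. For $S\subset T$, let $\pi_S\colon E\to E_S$ be the map $(\pi,(e_t)_{t\in S})$ onto its image. Then $\pi$ is $0$-soft if and only if there is a family $\mathcal S$ of subsets of $T$ such that
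\begin{enumerate}
\item $\emptyset\in\mathcal S$ and $\mathcal S$ is closed under arbitrary unions;
\item every countable subset of $T$ lies in a countable member of $\mathcal S$;
\item $\pi_S$ is open for every $S\in\mathcal S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\mathcal S$ is given. Write $T$ as the union of a transfinite sequence of countable members of $\mathcal S$, and let $T_i$ be the union of those preceding the $i$-th. The projection $E_{T_{i+1}}\to E_{T_i}$ is open, and it is a restriction of the projection $E_{T_i}\times Q\to E_{T_i}$. By Michael's zero-dimensional selection theorem \cite{M2}, it is $0$-soft. Hence so is $\pi$.

Conversely, let $\pi$ be $0$-soft. Regard $E$ as a subset of $M=B\times\prod_{t\in T}J_t$, where $J_t\supset e_t(E)$ is a segment. By the Milyutin--Ditor theorem \cite{Di}, there are a zero-dimensional compactum $Z$, a surjection $u\colon Z\to M$, and a map $m\mapsto\kappa_m\in P(Z)$ with $\kappa_m$ supported in $u^{-1}(m)$. Extend $u|u^{-1}(E)$ to a map $r\colon Z\to E$ with $\pi r=\pr_Bu$, and put $\lambda_m=P(r)(\kappa_m)$. Then $\lambda_m$ is supported in $\pi^{-1}(\pr_Bm)$, and $\lambda_m=\delta_m$ for $m\in E$.

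Write $m|S$ for the projection of $m$ to $B\times\prod_{t\in S}J_t$. Let $\mathcal S$ consist of those $S$ for which $\lambda_m$ is supported in $\pi_S^{-1}(m|S)$ whenever $m|S\in E_S$. Property (1) is clear.

A continuous function on $M$ depends on the $B$-coordinate and countably many others. So every countable set lies in a countable set $S$ such that $\lambda_m(e_t)$ and $\lambda_m(e_t^2)$ depend only on $m|S$ for all $t\in S$. If $m|S=x|S$ with $x\in E$, these two numbers are $e_t(x)$ and $e_t(x)^2$. Hence $e_t=e_t(x)$ on the support of $\lambda_m$. This proves (2).

Finally, let $S\in\mathcal S$ and let $O$ be an open neighborhood of $x$ in $E$. For $z\in E_S$, let $m(z)\in M$ satisfy $m(z)|S=z$ and have the other coordinates equal to those of $x$. If $z$ is close to $\pi_S(x)$, then $\lambda_{m(z)}$ is close to $\delta_x$. Thus $\lambda_{m(z)}(O)>0$, and $z\in\pi_S(O)$.
\end{proof}

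\begin{lemma}\label{l:cell}
Let $g\colon X\to Y$ be an open surjection of compacta such that $g^{-1}(N(g))$ is second countable. Then $I(g)$ is soft.
\end{lemma}

\begin{proof}
Put $W=N(g)$. Let $X'=g^{-1}(W)\cup\{\infty\}$ and $Y'=W\cup\{\infty\}$ be the one-point compactifications, the point $\infty$ being isolated if $W$ is compact. Let $r\colon X\to X'$ and $s\colon Y\to Y'$ be the collapsing maps. The induced map $g'\colon X'\to Y'$ is an open surjection of metrizable compacta, so $I(g')$ is soft. It suffices to show that $I(g)$ is a pullback of $I(g')$, that is, that
$$(I(g),I(r))\colon I(X)\to I(Y)\times_{I(Y')}I(X')$$
is bijective.

The density of $\mu$ is determined by $I(r)(\mu)$ on $g^{-1}(W)$ and by $I(g)(\mu)$ elsewhere. This gives injectivity. If $I(s)(\nu)=I(g')(\mu')$, then the upper semicontinuous function $d=\min\{d_\nu g,d_{\mu'}r\}$ equals $d_{\mu'}$ on $g^{-1}(W)$ and $d_\nu g$ elsewhere. Therefore it is the density of a preimage of $(\nu,\mu')$.
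\end{proof}

\begin{thm}\label{t:soft}
For a map $f\colon X\to Y$ of compacta the following are equivalent:
\begin{enumerate}
\item $I(f)$ is soft;
\item $I(f)$ is $0$-soft;
\item $f$ is $0$-soft, $N(f)$ is locally metrizable, and $w(f^{-1}(y))\le\omega_1$ for all $y\in Y$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3). Clearly, $f$ is onto. Apply Lemma \ref{l:haydon} to $I(f)$, with $T=C(X)$ and $e_\varphi(\mu)=\mu(\varphi)$. Call a member of the resulting family $\mathcal S$ \emph{good} if it is a $\mathbb Q$-subalgebra of $C(X)$ containing $1$. Alternating the two closure operations, we see that every countable subset of $C(X)$ lies in a countable good set. The union of a nonempty chain of good sets is good.

For a good set $S$, let $q_S\colon X\to K_S\subset\mathbb R^S$ be the evaluation map onto its image. By the Stone--Weierstrass theorem, $(\mu(\varphi))_{\varphi\in S}$ and $I(q_S)(\mu)$ determine each other. Hence, for every family $(S_j)$ of good sets, the map
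\begin{equation}\label{e:joint}
\mu\mapsto\bigl(I(f)(\mu),(I(q_{S_j})(\mu))_j\bigr)
\end{equation}
is open onto its image. By Lemma \ref{l:marg}(1), so is $(f,(q_{S_j})_j)$. Thus the unions of good sets form a family as in Lemma \ref{l:haydon} for $f$, and $f$ is $0$-soft.

Let $y\in N(f)$. Choose $\varphi$ with $y\in U_\varphi(f)$, a compact neighborhood $V\subset U_\varphi(f)$ of $y$, and a countable good set $S\ni\varphi$. For $x\in f^{-1}(V)$, the fiber of $f$ through $x$ does not lie in the fiber of $q_S$ through $x$. By Lemma \ref{l:marg}(2), the opposite inclusion holds. So $f|f^{-1}(V)$ factors through $q_S$. Therefore $V$ is a continuous image of a metrizable compactum and is metrizable.

To estimate the weight of a fiber, we restrict $I(f)$ over a Dirac measure and so assume that $Y$ is a point. We construct an increasing sequence of countable good sets $S_\alpha$, $\alpha<\omega_1$, taking unions at limit ordinals. The map $q_\alpha=q_{S_\alpha}$ is open and its range is second countable. Hence countably many of the sets $U_\varphi(q_\alpha)$ cover $N(q_\alpha)$, and we include the corresponding functions $\varphi$ in $S_{\alpha+1}$.

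Put $S=\bigcup_\alpha S_\alpha$ and $q=q_S$, and suppose that $k\in N(q)$. In view of \eqref{e:joint}, the argument for local metrizability applies to $q$ in place of $f$. So $k$ is a $G_\delta$-point of $K_S$, and it is determined in $K_S$ by its coordinates from some $S_\alpha$. Then $q^{-1}(k)$ is a nondegenerate fiber of $q_\alpha$, and some $\varphi\in S_{\alpha+1}$ is not constant on it. This is impossible, since $\varphi\in S$. Thus $q$ is injective and $w(X)\le\omega_1$.

(3)$\Rightarrow$(1). Apply Lemma \ref{l:haydon} to $f$, with $T=C(X)$ and $e_\varphi=\varphi$, and denote the resulting maps by $f_S\colon X\to X_S$. Write $C(X)$ as the union of a transfinite sequence of countable sets $S_i\in\mathcal S$, and put $T_i=\bigcup_{j<i}S_j$. The set $U_i=\bigcup_{\varphi\in S_i}U_\varphi(f)$ is open, $\sigma$-compact and locally metrizable. Hence it is second countable.

Let $V_i$ be the set of those $y$ for which $f^{-1}(y)$ contains two points separated by $S_i$ but not by $T_i$. It is the image of $N(X_{T_{i+1}}\to X_{T_i})$ under the open map $X_{T_i}\to Y$. So $V_i$ is an open subset of $U_i$, and $\bigcup_iV_i=N(f)$.

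Every $y$ lies in at most $\omega_1$ of the sets $V_i$. Otherwise there are $\varepsilon>0$ and $\omega_2$ indices $i$, with $\varphi_i\in S_i$ and $x_i,x_i'\in f^{-1}(y)$, such that
$$|\varphi_i(x_i)-\varphi_i(x_i')|>2\varepsilon,\qquad \varphi_j(x_i)=\varphi_j(x_i')\ \text{ for }j<i.$$
These functions are at mutual distances greater than $\varepsilon$ in $C(f^{-1}(y))$, a space of density at most $\omega_1$. This is a contradiction.

Since $V_i$ is separable, it meets at most $\omega_1$ of the open sets $V_j$. Discard the indices with $V_i=\emptyset$, and join $i$ to $j$ if $V_i\cap V_j\ne\emptyset$. Every component $J$ of this graph has cardinality at most $\omega_1$. The sets $O_J=\bigcup_{i\in J}V_i$ form a partition of $N(f)$ into open sets.

For $\varphi\in C(X)$, let $\varphi^J$ be equal to $\varphi-(f_*\varphi)f$ on $f^{-1}(O_J)$ and to $0$ elsewhere. This function is continuous, because the boundary of $O_J$ misses $N(f)$. For a set $\Lambda$ of indices, put $S(\Lambda,J)=\bigcup_{i\in\Lambda\cap J}S_i\in\mathcal S$. Let $p_\Lambda\colon X\to X^\Lambda$ be the diagonal product of $f$ and all the functions $\varphi^J$ with $\varphi\in S(\Lambda,J)$, regarded as a map onto its image.

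Over $O_J$, the map $p_\Lambda$ has the same fibers as $f_{S(\Lambda,J)}$. Over $Y\setminus N(f)$, its fibers are singletons. Hence $p_\Lambda$ is open. We have $p_\emptyset=f$. If $\Lambda$ consists of all the indices, then $p_\Lambda$ is injective. Indeed, if $i$ is the first index such that $S_i$ separates two given points of $f^{-1}(y)$, then $y\in V_i$.

Now choose a new well-ordering of the indices in which every index has only countably many predecessors in its own component. The spaces $X^\Lambda$, where $\Lambda$ is an initial segment, form a continuous inverse system from $X$ to $Y$ with open projections. Consider a short projection $g\colon X^{\Lambda\cup\{i\}}\to X^\Lambda$, with $i\in J$. Its nondegenerate fibers lie over $U_i\cap O_J$. The part of $X^{\Lambda\cup\{i\}}$ over this set embeds in $U_i\times\mathbb R^{S(\Lambda\cup\{i\},J)}$, which is second countable. By Lemma \ref{l:cell}, $I(g)$ is soft. Since $I$ commutes with inverse limits, $I(f)$ is soft.
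\end{proof}

\begin{exam}
For the projection $f\colon Y\times\{0,1\}\to Y$, the map $I(f)$ is soft only if $Y$ is metrizable. Nevertheless, local metrizability cannot be replaced by metrizability in Theorem \ref{t:soft}. Let $Y=[0,\omega_1]$ and
$$X=\{(y,z)\in Y\times\{0,1\}^{\omega_1}\mid z_\alpha=0\text{ for all }\alpha<y\}.$$
The projection $f\colon X\to Y$ is a transfinite composition of maps each of which doubles a clopen set, so it is $0$-soft. Here $N(f)=[0,\omega_1)$, and $I(f)$ is soft.
\end{exam}

\section{General position in the fibers}\label{s:gp}

In this section $f\colon X\to Y$ is an open surjection of metrizable compacta, and $\rho$ is a compatible metric on $X$.

Let $\pi\colon Z\to Y$ be a map of a metrizable compactum. The projection $Z\times_YX\to Z$ is open, and we identify its fiber over $z$ with $F_z=f^{-1}(\pi(z))$. Put $\Gamma(Z)=C(Z\times_YX)$; thus $\Gamma(Y)=C(X)$. For $\varphi\in\Gamma(Z)$, let $\varphi_z\in C(F_z)$ be its restriction to the fiber. We regard functions on $Z$ as elements of $\Gamma(Z)$.

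The multivalued map $y\mapsto P(f^{-1}(y))$ is lower semicontinuous. By \cite[Lemma 5.2]{M1}, it has a sequence of continuous selections which is dense in every value. Summing them with weights $2^{-n}$, we get a map $y\mapsto m_y\in P(X)$ such that the support of $m_y$ is exactly $f^{-1}(y)$. For $\varphi,\psi\in\Gamma(Z)$, define $\langle\varphi,\psi\rangle\in C(Z)$ by
$$\langle\varphi,\psi\rangle(z)=\int\varphi_z\psi_z\,dm_{\pi(z)}.$$

An \emph{$n$-frame} over $Z$ is a sequence $e_1,\dots,e_n\in\Gamma(Z)$ whose restrictions to every $F_z$ are linearly independent. Independence at $z$ means positivity of the Gram determinant at $z$, so it is an open condition. The Gram--Schmidt process makes any frame orthonormal without changing the fiberwise spans of its initial segments.

\begin{defin}
The map $f$ has \emph{property $G_n$} if, for every $\pi\colon Z\to Y$ and every $n$-frame $e_1,\dots,e_n$ over $Z$, the functions $\varphi$ for which $e_1,\dots,e_n,\varphi$ is a frame are dense in $\Gamma(Z)$. Thus $G_0$ says that the functions vanishing identically on no fiber are dense in every $\Gamma(Z)$.
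\end{defin}

Two remarks will be used repeatedly. First, such density statements are local. For closed $Z'\subset Z$, the restriction $\Gamma(Z)\to\Gamma(Z')$ is an open map by the Tietze theorem, and a finite intersection of open dense sets is dense. So it suffices to prove density over the members of a finite closed cover of $Z$.

Second, $G_0$ implies that the fibers are infinite. Indeed, if $F=f^{-1}(y)$ is finite, let $Z$ be the unit ball of $C(F)$, let $\pi(Z)=\{y\}$, and let $\varphi_z=z$. By Brouwer's theorem, every function close to $\varphi$ vanishes on some fiber. Consequently, under $G_0$ every frame can be extended by any finite number of functions over a neighborhood of a given point.

\begin{lemma}\label{l:key}
Property $G_0$ implies $G_n$ for all $n$.
\end{lemma}

\begin{proof}
Assume $G_0$ and $G_n$. We prove $G_{n+1}$ in three steps.

\emph{Step 1.} Let $a_1,\dots,a_{n+2}$ and $b_1,\dots,b_{n+2}$ be frames over $Z$. We claim that the pairs $(p,q)$ such that, for every $z\in Z$,
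\begin{equation}\label{e:pair}
p_z\notin\spn\{(a_i)_z\}\quad\text{or}\quad q_z\notin\spn\{(b_i)_z\},
\end{equation}
form an open dense subset of $\Gamma(Z)^2$.

Condition \eqref{e:pair} is the positivity of a sum of two Gram determinants, which gives openness. Density is local. So we may assume that the first frame is orthonormal and that the second is part of an orthonormal frame $b_1,\dots,b_{n+2},c_1,c_2$. Put $\theta_i=\langle q,c_i\rangle-\langle p,a_{n+i}\rangle$ for $i=1,2$, and
$$(p',q')=(p+\theta_1a_{n+1}+\theta_2a_{n+2},\ q-\theta_1c_1-\theta_2c_2).$$
The map $(p,q)\mapsto(p',q')$ interchanges two coordinates of $p$ with two coordinates of $q$. It is a continuous involution of $\Gamma(Z)^2$. If \eqref{e:pair} fails at $z$, then $p'_z$ lies in the span of $(a_1)_z,\dots,(a_n)_z$. By $G_n$, the pairs for which this happens at no $z$ are dense. The claim follows.

\emph{Step 2.} Let $e_1,\dots,e_n,e$ be a frame over $Z$, and let $L_z$ be its span in $C(F_z)$. Given $s\in\Gamma(Z)$ and $0<\varepsilon<1$, we must find $s'$ with $\|s'-s\|<\varepsilon$ and $s'_z\notin L_z$ for all $z$. Working locally, we may assume that the frame is part of an orthonormal frame $e_1,\dots,e_n,e,c$.

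Put $R=\|s\|+2$ and apply $G_n$ over $Z\times[-R,R]$ to the function $s+te$, where $t$ is the second coordinate. We obtain $w\in\Gamma(Z\times[-R,R])$ such that $\|w-s\|<\varepsilon$ and $w_{z,t}+te_z$ never lies in the span of $(e_1)_z,\dots,(e_n)_z$. Let
$$a(z,t)=t+\langle w,e\rangle(z,t).$$
Since $|\langle w,e\rangle|\le\|w\|<R$, we have $a(z,-R)<0<a(z,R)$. If $w_{z,t}\in L_z$, then $a(z,t)\ne0$ by the choice of $w$. By compactness, there is $\delta>0$ such that
\begin{equation}\label{e:gap}
\|w-s\|<\varepsilon,\qquad\text{and}\qquad w_{z,t}\notin L_z\ \text{ whenever }|a(z,t)|\le\delta.
\end{equation}
From now on $a$ and $\delta$ are fixed. Then \eqref{e:gap} survives small perturbations of $w$.

Take a small $\eta>0$ and a partition $-R=t_0<\dots<t_k=R$ such that $w_{\cdot,t}\in\Gamma(Z)$ varies by less than $\eta$ on each of its segments. Replace $w$ by the function which is affine in $t$ on each segment and takes the values
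$$v_i=w_{\cdot,t_i}+(-1)^i\eta c$$
at the nodes. This changes $w$ by at most $\eta(1+\|c\|)$, so we may assume that \eqref{e:gap} still holds. The differences $h_i=v_{i+1}-v_i$ satisfy $|\langle h_i,c\rangle|>\eta$. Hence $e_1,\dots,e_n,e,h_i$ is an $(n+2)$-frame for each $i$.

Apply Step 1 to every pair of these frames. A finite intersection of translates of open dense sets is dense. So there are arbitrarily small $p,q\in\Gamma(Z)$ such that, for all $i$, $j$ and $z$,
$$(v_i+p)_z\notin L_z+\mathbb R(h_i)_z\quad\text{or}\quad(v_j+q)_z\notin L_z+\mathbb R(h_j)_z.$$
It follows that, for every $z$, at least one of the two polygonal paths
\begin{equation}\label{e:paths}
t\mapsto w_{z,t}+p_z,\qquad t\mapsto w_{z,t}+q_z
\end{equation}
misses $L_z$.

\emph{Step 3.} Let $\chi\colon Z\times[-R,R]\to[0,1]$ be equal to $1$ where $a\le-\delta$ and to $0$ where $a\ge\delta$. Put $w'=w+\chi p+(1-\chi)q$, with $p,q$ so small that $w'$ satisfies \eqref{e:gap}. The compact set
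$$B=\{(z,t)\mid w'_{z,t}\in L_z\}$$
is the union of the compact sets $B_-=B\cap\{a\le-\delta\}$ and $B_+=B\cap\{a\ge\delta\}$. Let $Z_-$ and $Z_+$ be their projections to $Z$. If $z\in Z_-$, then the first path in \eqref{e:paths} meets $L_z$; if $z\in Z_+$, then the second does. Hence $Z_-\cap Z_+=\emptyset$.

Choose a map $\tau\colon Z\to[-R,R]$ equal to $R$ on $Z_-$ and to $-R$ on $Z_+$. If $z\in Z_-$, then $(z,R)\notin B_-$ because $a(z,R)>0$, and $(z,R)\notin B_+$ because $z\notin Z_+$. The case $z\in Z_+$ is symmetric. Thus the graph of $\tau$ misses $B$, and $s'_z=w'_{z,\tau(z)}$ is the required function.
\end{proof}

\begin{lemma}\label{l:lip}
Suppose that $C(X)$ contains a dense sequence $(\varphi_n)$ whose restrictions to every fiber of $f$ are linearly independent. Then some $\varphi\in C(X)$ is Lipschitz on no fiber.
\end{lemma}

\begin{proof}
For $L\in\mathbb N$, let $\mathcal O_L$ be the set of functions which are $L$-Lipschitz on no fiber. A function $\varphi$ belongs to $\mathcal O_L$ if and only if the continuous function
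$$y\mapsto\max\{\varphi(x)-\varphi(x')-L\rho(x,x')\mid x,x'\in f^{-1}(y)\}$$
is positive. So $\mathcal O_L$ is open. By Baire's theorem, it suffices to show that it is dense.

Fix $\varphi\in C(X)$ and $\varepsilon>0$. The set
$$\mathcal K=\{\ell-\varphi\mid\ell\text{ is $L$-Lipschitz on $X$},\ \|\ell\|\le\|\varphi\|+\varepsilon\}$$
is compact. Choose $n$ such that every element of $\mathcal K$ is at distance less than $\varepsilon/2$ from one of $\varphi_1,\dots,\varphi_n$.

Let $\|\cdot\|_y$ denote the norm of $C(f^{-1}(y))$, and let $\Delta(y)>0$ be the distance in this norm from $\varphi_{n+1}$ to the span of $\varphi_1,\dots,\varphi_n$. The norms $c\mapsto\|\sum_{i\le n+1}c_i\varphi_i\|_y$ on $\mathbb R^{n+1}$ depend continuously on $y$, so $\Delta$ is continuous. A partition of unity gives $c_1,\dots,c_n\in C(Y)$ with $\|\varphi_{n+1}-\sum_{i\le n} c_i(y)\varphi_i\|_y<2\Delta(y)$ for all $y$. Put
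$$\psi(x)=\frac{\varepsilon}{2\Delta(f(x))}\Bigl(\varphi_{n+1}(x)-\sum_{i\le n}c_i(f(x))\varphi_i(x)\Bigr).$$
Then $\|\psi\|\le\varepsilon$, and on every fiber $\psi$ is at distance $\varepsilon/2$ from the span of $\varphi_1,\dots,\varphi_n$. Hence $\psi$ agrees with no element of $\mathcal K$ on any fiber. An $L$-Lipschitz function on a fiber extends to $X$ with the same Lipschitz constant and the same norm. Therefore $\varphi+\psi\in\mathcal O_L$.
\end{proof}

\section{Hilbert cube bundles}

\begin{thm}\label{t:Q}
Let $f\colon X\to Y$ be a map of metrizable compacta, and let $\rho$ be a compatible metric on $X$. The following are equivalent:
\begin{enumerate}
\item $I(f)$ is a trivial $Q$-bundle;
\item $P(f)$ is a trivial $Q$-bundle;
\item $f$ is an open surjection with property $G_0$;
\item $f$ is an open surjection, and $C(X)$ contains a dense sequence whose restrictions to every fiber are linearly independent;
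\item $f$ is an open surjection, and some $\psi\in C(X)$ is Lipschitz on no fiber of $f$.
\end{enumerate}
\end{thm}

\begin{proof}
We keep the notation of Section \ref{s:gp}.

(1)$\Rightarrow$(3). The map $f$ is onto, and it is open by Lemma \ref{l:marg}(1). Let $s\in\Gamma(Z)$ and $\varepsilon>0$. Put
$$s^*(z)=\max s_z,\qquad\bar s=s-s^*,\qquad h(z)=-\min\bar s_z.$$
These functions are continuous. Let $\mu^1_z,\mu^2_z\in I(F_z)$ have the densities $\bar s_z$ and $0$ on $F_z$, respectively. They depend continuously on $z$, and
$$\mu_z^1(\bar s_z)=\mu_z^1(-\bar s_z)=0,\qquad\mu^2_z(-\bar s_z)=h(z).$$

The set $\{(z,\nu)\mid\nu\in I(F_z)\}$ is the pullback of $I(f)$ along $z\mapsto\delta_{\pi(z)}$, so it is a trivial $Q$-bundle over $Z$. Any two maps of $Z$ to $Q$ can be approximated by maps which differ at every point. Thus, with $\eta=\varepsilon/3$, there are continuous families $\nu^1_z,\nu^2_z\in I(F_z)$ such that, for all $z$,
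$$\nu_z^1\ne\nu_z^2,\qquad\nu^1_z(\bar s_z)>-\eta,\qquad\nu^1_z(-\bar s_z)<\eta,\qquad\nu^2_z(-\bar s_z)>h(z)-\eta.$$

For $L>0$, define $u^i_L\in\Gamma(Z)$ by $u^i_L(z,x)=\nu^i_z(-L\rho(x,\cdot))$. On $F_z$ this function is $L$-Lipschitz, has maximum $0$, and decreases to the density of $\nu^i_z$ as $L\to\infty$. For $L\le L'$ we have
$$u^i_L(z,x)=\max_{x'\in F_z}\bigl(u^i_{L'}(z,x')-L\rho(x,x')\bigr).$$
Hence the open sets
$$\{z\in Z\mid(u^1_L)_z\ne(u^2_L)_z,\ \max(u^1_L-\bar s)_z<\eta\}$$
increase with $L$ and cover $Z$. Fix $L$ for which this set is all of $Z$, and put $u^i=u^i_L$ and $v=u^1-u^2$. Then $v$ is constant on no fiber, because $u^1_z$ and $u^2_z$ are distinct and have the same maximum.

Suppose that $h(z)\ge\varepsilon$. Since $u^i_z$ majorizes the density of $\nu^i_z$, there are $x,x'\in F_z$ with
$$u^1_z(x)+\bar s_z(x)>-\eta,\qquad u^2_z(x')-\bar s_z(x')>h(z)-\eta.$$
The functions $u^1$, $u^2$, $\bar s$ are nonpositive. So $\bar s_z(x)>-\eta$ and $v_z(x)>-\eta$, whereas $\bar s_z(x')<\eta-h(z)<-\eta$ and
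$$v_z(x')=(u^1-\bar s)_z(x')-(u^2-\bar s)_z(x')<2\eta-h(z)\le-\eta.$$
Thus both $\bar s_z$ and $v_z$ are larger at $x$ than at $x'$.

Let $\chi\colon Z\to[0,1]$ be equal to $0$ where $h\le\varepsilon$ and to $1$ where $h\ge2\varepsilon$. For $\theta>0$, put
\begin{equation}\label{e:s}
s'=s^*+\chi\bar s+\theta v.
\end{equation}
By what we have shown, $s'$ is constant on no fiber. Also $\|s'-s\|\le2\varepsilon+\theta\|v\|$. This proves $G_0$.

(2)$\Rightarrow$(3). Again $f$ is open and onto. Let $s,s^*,\bar s,h,\chi$ be as above. For a small $\kappa>0$, consider the probability measures
$$\mu^1_z=\bigl(1+\kappa(s-\langle s,1\rangle)_z\bigr)m_{\pi(z)},\qquad\mu^2_z=m_{\pi(z)}.$$
The number $(\mu^1_z-\mu^2_z)(s_z)$ is $\kappa$ times the variance of $s_z$, so it is positive on the compact set $\{h\ge\varepsilon\}$. Approximate $\mu^i_z$ by continuous families $\nu^i_z\in P(F_z)$ which retain this property and satisfy $\nu^1_z\ne\nu^2_z$ for all $z$. A partition of unity on $Z$ gives $v\in\Gamma(Z)$ with $(\nu^1_z-\nu^2_z)(v_z)>0$ for all $z$. The function \eqref{e:s} then satisfies $(\nu^1_z-\nu^2_z)(s'_z)>0$ for all $z$. This proves $G_0$.

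(3)$\Rightarrow$(4). Take a sequence $(\xi_n)$ in $C(X)$ all of whose tails are dense. By Lemma \ref{l:key} with $Z=Y$, we can choose inductively $\varphi_n$ such that $\|\varphi_n-\xi_n\|<1/n$ and $\varphi_1,\dots,\varphi_n$ is a frame.

(4)$\Rightarrow$(5) is Lemma \ref{l:lip}.

(5)$\Rightarrow$(1). By Proposition \ref{p:open}, $I(f)$ is a soft map of metrizable absolute retracts. We verify the remaining hypothesis of Theorem \ref{t:TW}. For $L>0$ and $\varphi,\xi\in C(X)$, put
$$S\varphi(x)=\max\{\varphi(x')-L\rho(x,x')\mid f(x')=f(x)\},\qquad T_\xi\varphi=S(\varphi+\xi)-S\xi.$$
These functions are continuous because $f$ is open. The operator $T_\xi$ preserves maxima, commutes with addition of constants, and fixes the functions which factor through $f$. Hence $g_\xi(\mu)=\mu\circ T_\xi$ defines a map $g_\xi\colon I(X)\to I(X)$ with $I(f)g_\xi=I(f)$.

We have $\|T_\xi\varphi-\varphi\|\le\|S\varphi-\varphi\|+2\|\xi\|$, and $S\varphi\to\varphi$ uniformly as $L\to\infty$. Multiplying $\psi$ by a small positive number and taking $L$ large, we make $g_0$ and $g_\psi$ as close to the identity as we wish.

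The density of $g_\xi(\mu)$ at $x'$ is
$$\xi(x')+\max\{d_\mu(x)-S\xi(x)-L\rho(x,x')\mid f(x)=f(x')\}.$$
On a fiber where $d_\mu$ is not identically $-\infty$, the second summand is a finite $L$-Lipschitz function of $x'$. Suppose that $g_0(\mu)=g_\psi(\mu')$. Then $I(f)(\mu)=I(f)(\mu')$. Take $y$ at which the density of this measure is $0$. Comparing the densities on $f^{-1}(y)$, we find that $\psi$ is $2L$-Lipschitz there, a contradiction. So $g_0$ and $g_\psi$ have disjoint images.

(5)$\Rightarrow$(2). The map $P(f)$ is open \cite{DE} and has convex fibers. By Michael's theorem \cite{M1}, it is a soft map of absolute retracts. This time put
$$S\varphi(x)=\int\varphi(x')e^{-L\rho(x,x')}\,dm_{f(x)}(x'),\qquad T_\xi\varphi=\frac{S(e^\xi\varphi)}{S(e^\xi)}.$$
Then $g_\xi(\mu)=\mu\circ T_\xi$ is a self-map of $P(X)$ with $P(f)g_\xi=P(f)$. For each $r>0$, the $m_{f(x)}$-measure of the open $r$-ball about $x$ is a positive lower semicontinuous function of $x$, so it is bounded away from $0$. Hence $T_\xi\varphi\to\varphi$ uniformly as $L\to\infty$. Thus $g_0$ and $g_\psi$ are close to the identity for large $L$.

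Let $\nu=P(f)(\mu)$, and let $\mu=\int\mu_y\,d\nu(y)$ be the disintegration of $\mu$. The conditional measure of $g_\xi(\mu)$ on $f^{-1}(y)$ has the density
$$x'\mapsto e^{\xi(x')}\int\frac{e^{-L\rho(x,x')}}{S(e^\xi)(x)}\,d\mu_y(x)$$
with respect to $m_y$. The logarithm of the integral is an $L$-Lipschitz function of $x'$. If $g_0(\mu)=g_\psi(\mu')$, then for $\nu$-almost every $y$ the two conditional measures coincide. Their densities are continuous and $m_y$ has full support, so the densities coincide on $f^{-1}(y)$. Again $\psi$ is $2L$-Lipschitz on a fiber, a contradiction. Theorem \ref{t:TW} completes the proof.
\end{proof}

\begin{rem}\label{r:metr}
For $I$, the assumption of metrizability loses nothing. If $f$ is a map of arbitrary compacta and $I(f)$ is a trivial $Q$-bundle, then $N(f)=Y$. So $Y$ is metrizable by Theorem \ref{t:soft}, and $X$ embeds in the metrizable space $I(Y)\times Q$.
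\end{rem}

A compactum $Y$ is a \emph{$C$-space} if for every sequence of open covers $\mathcal U_n$ there are disjoint open families $\mathcal V_n$, with $\mathcal V_n$ refining $\mathcal U_n$, which together cover $Y$. Finite-dimensional and countable-dimensional metrizable compacta are $C$-spaces. The next corollary answers the question of \cite{BRZ}. For a related result on disjoint closed sets meeting all fibers, see \cite{GV}.

\begin{cor}\label{c:C}
Let $f\colon X\to Y$ be a map of metrizable compacta, where $Y$ is a $C$-space. Then $I(f)$, as well as $P(f)$, is a trivial $Q$-bundle if and only if $f$ is open and all its fibers are infinite.
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{t:Q}. For sufficiency we use Uspenskij's theorem \cite{U}: if $Y$ is a paracompact $C$-space, $E$ is a Banach space, and $W\subset Y\times E$ is an open set with nonempty contractible slices over all points of $Y$, then $W$ contains the graph of a map $Y\to E$.

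Let $\varphi_1,\dots,\varphi_n$ be a frame over $Y$, and let $O$ be an open ball in $C(X)$. Let $W$ consist of the pairs $(y,\xi)\in Y\times O$ such that $\varphi_1,\dots,\varphi_n,\xi$ are independent on $f^{-1}(y)$. This set is open. Each slice is obtained from $O$ by deleting a closed linear subspace of infinite codimension, so it is nonempty and contractible. If $y\mapsto\xi^y$ is a selection, then the function $\varphi_{n+1}(x)=\xi^{f(x)}(x)$ lies in $O$ and extends the frame. Letting $O$ run through a countable base, we obtain condition (4) of Theorem \ref{t:Q}.
\end{proof}

Since property $G_0$ is local, Theorem \ref{t:Q} also gives the following.

\begin{cor}\label{c:loc}
Let $f\colon X\to Y$ be an open surjection of metrizable compacta, and let $Y_1,\dots,Y_k$ be a closed cover of $Y$. Then $I(f)$ is a trivial $Q$-bundle if and only if $I(f_i)$ is a trivial $Q$-bundle for each restriction $f_i\colon f^{-1}(Y_i)\to Y_i$.
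\end{cor}

\begin{exam}
It is not enough that $X$ be finite-dimensional, nor that some continuous function take infinitely many values on every fiber. We use a classical construction of Kelley \cite{K}. Let $X$ be a two-dimensional hereditarily indecomposable continuum \cite{B}. For every $\varepsilon>0$, a Whitney level gives an open surjection $f\colon X\to Y$ whose fibers are nondegenerate continua of diameter less than $\varepsilon$.

Suppose that $\varphi\in C(X)$ is constant on no fiber. Intersecting subcontinua of $X$ are comparable, so each component of a level set of $\varphi$ lies in a fiber. The monotone-light factorization of $\varphi$ then yields an $\varepsilon$-map of $X$ onto a compactum of dimension at most $1$. For small $\varepsilon$ this is impossible. Thus condition (5) fails, and $I(f)$ is not a trivial $Q$-bundle.

On the other hand, $Y$ is covered by finitely many closed sets over each of which some function is nonconstant on every fiber. Such a function takes infinitely many values on these connected fibers. By Corollary \ref{c:loc}, for one of the restrictions $f_i$ the map $I(f_i)$ is not a trivial $Q$-bundle.
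\end{exam}

\section{Tychonov cube bundles}

For a one-point space $Y$, the sufficiency in the next theorem is the result of \cite{BRZ} mentioned in the introduction.

\begin{thm}\label{t:tych}
Let $f\colon X\to Y$ be a map of compacta and let $\tau$ be an uncountable cardinal. Then $I(f)$ is a trivial $[0,1]^\tau$-bundle if and only if $\tau=w(X)=\omega_1$, the space $Y$ is metrizable, $f$ is $0$-soft, and $X$ has no $G_\delta$-points.
\end{thm}

\begin{proof}
Suppose that $I(f)$ is such a bundle. Then it is soft, and every fiber of $f$ has weight $\tau$. By Theorem \ref{t:soft}, $\tau=\omega_1$, the map $f$ is $0$-soft, and $Y=N(f)$ is metrizable. Hence $w(X)=w(I(X))=\omega_1$. If $x$ is a $G_\delta$-point of $X$, choose $\varphi\ge0$ in $C(X)$ vanishing exactly at $x$. Then $\delta_x$ is the only measure with $\mu(n\varphi)=0$ for all $n\in\mathbb N$. So it is a $G_\delta$-point of $I(Y)\times[0,1]^{\omega_1}$, which is impossible.

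Conversely, apply Lemma \ref{l:haydon} to $f$ and a separating family $T\subset C(X)$ of cardinality $\omega_1$. We obtain a continuous increasing chain of countable sets $T_\alpha\in\mathcal S$, $\alpha<\omega_1$, with $T_0=\emptyset$ and union $T$. This represents $X$ as the limit of a continuous system of metrizable compacta $X_\alpha$, with $X_0=Y$ and with open projections $p_\alpha\colon X\to X_\alpha$ and $p^\beta_\alpha\colon X_\beta\to X_\alpha$. We claim that for every $\alpha$ there is $\beta>\alpha$ such that $p^\beta_\alpha$ has property $G_0$.

For $\gamma\ge\alpha$ and $\varphi\in T_{\gamma+1}$, consider the open set
$$W(\gamma,\varphi)=p^\gamma_\alpha(U_\varphi(p_\gamma))\subset X_\alpha.$$
Every $y\in X_\alpha$ lies in such a set for uncountably many $\gamma$. Otherwise some $p_\gamma$ would be injective on the $G_\delta$-set $p_\alpha^{-1}(y)$, and the points of this set would be $G_\delta$-points of $X$. Since $X_\alpha$ has a countable base, one closed neighborhood of $y$ serves for uncountably many $\gamma$. By compactness, there are a closed cover $V_1,\dots,V_k$ of $X_\alpha$ and uncountable sets $A_1,\dots,A_k\subset\omega_1$ such that, for each $\gamma\in A_i$, we have $V_i\subset W(\gamma,\varphi)$ for some $\varphi\in T_{\gamma+1}$. Choose a countable limit ordinal $\beta>\alpha$ in which every $A_i\cap\beta$ is cofinal.

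Since $G_0$ is local, it suffices to consider a map $Z\to V_i$. By the Stone--Weierstrass theorem, every continuous function on $Z\times_{X_\alpha}X_\beta$ can be approximated by a function $s$ which factors through $Z\times_{X_\alpha}X_\gamma$ for some $\gamma\in A_i\cap\beta$. Take $\varphi\in T_{\gamma+1}$ with $V_i\subset W(\gamma,\varphi)$, and regard it as a function on $X_\beta$. Every fiber over $Z$ contains two points at which $s$ takes equal values and $\varphi$ does not. So $s+\theta\varphi$ is constant on no fiber, for every $\theta\ne0$. This proves the claim.

By Theorem \ref{t:Q}, the map $I(p^\beta_\alpha)$ is a trivial $Q$-bundle. Passing to a closed cofinal subsystem starting with $X_0$, we may assume that all the maps $I(p^{\alpha+1}_\alpha)$ are trivial $Q$-bundles. Since $I$ commutes with inverse limits, transfinite induction identifies $I(f)$ with the projection $I(Y)\times Q^{\omega_1}\to I(Y)$.
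\end{proof}

\section{Remarks and open problems}

\subsection{Finite-dimensional cubes}
Suppose that $I(f)$ is a trivial $[0,1]^n$-bundle, where $0\le n<\infty$. The space $I(F)$ is a simplex of dimension $|F|-1$ for finite $F$ (see \cite{Z}), so every fiber of $f$ has $n+1$ points. For $y\ne y'$, the fiber of $I(f)$ over $\delta_y\oplus\delta_{y'}$ is $I(f^{-1}(y))\times I(f^{-1}(y'))$, which has dimension $2n$. Hence either $f$ is a homeomorphism, or $Y$ is a point and $|X|=n+1$. The converse is clear. Together with Theorems \ref{t:Q} and \ref{t:tych} and Remark \ref{r:metr}, this describes all maps $f$ for which $I(f)$ is a trivial bundle with fiber a cube.

\subsection{Fields of Hilbert spaces}
The spaces $L^2(m_y)$, $y\in Y$, form a continuous field of Hilbert spaces in the sense of Dixmier and Douady \cite{DD}. The Gram--Schmidt process turns the sequence in condition (4) of Theorem \ref{t:Q} into a trivialization of this field. In this sense, topological triviality of $I(f)$ forces linear triviality.

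Theorem \ref{t:Q} shows that $I(f)$ and $P(f)$ are homeomorphic as maps as soon as one of them is a trivial $Q$-bundle, although the functors $I$ and $P$ are not isomorphic \cite{Z}.

\begin{que}
Are the maps $I(f)$ and $P(f)$ homeomorphic for every open surjection $f$ of metrizable compacta?
\end{que}

\subsection{Dimension of the base}
We do not know the exact class of bases for which Corollary \ref{c:C} holds.

\begin{que}
Let $Y$ be a metrizable compactum. Suppose that $I(f)$ is a trivial $Q$-bundle for every open map $f$ of a metrizable compactum onto $Y$ with infinite fibers. Must $Y$ be a $C$-space?
\end{que}

\begin{thebibliography}{99}

\bibitem{A} M. Akian, \emph{Densities of idempotent measures and large deviations}, Trans. Amer. Math. Soc. \textbf{351} (1999), 4515--4543.

\bibitem{BRZ} L. Bazylevych, D. Repov\v s, M. Zarichnyi, \emph{Spaces of idempotent measures of compact metric spaces}, Topology Appl. \textbf{157} (2010), 136--144; arXiv:0803.4252.

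\bibitem{B} R. H. Bing, \emph{Higher-dimensional hereditarily indecomposable continua}, Trans. Amer. Math. Soc. \textbf{71} (1951), 267--273.

\bibitem{Di} S. Z. Ditor, \emph{On a lemma of Milutin concerning averaging operators in continuous function spaces}, Trans. Amer. Math. Soc. \textbf{149} (1970), 443--452.

\bibitem{DE} S. Z. Ditor, L. Q. Eifler, \emph{Some open mapping theorems for measures}, Trans. Amer. Math. Soc. \textbf{164} (1972), 287--293.

\bibitem{DD} J. Dixmier, A. Douady, \emph{Champs continus d'espaces hilbertiens et de $C^*$-alg\`ebres}, Bull. Soc. Math. France \textbf{91} (1963), 227--284.

\bibitem{D} A. N. Dranishnikov, \emph{On $Q$-fibrations without disjoint sections}, Funktsional. Anal. i Prilozhen. \textbf{22} (1988), no. 2, 79--80.

\bibitem{F} V. V. Fedorchuk, \emph{Trivial bundles of spaces of probability measures}, Math. USSR-Sb. \textbf{57} (1987), 485--505.

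\bibitem{GV} V. Gutev, V. Valov, \emph{Open maps having the Bula property}, Fund. Math. \textbf{205} (2009), 91--104.

\bibitem{H} R. Haydon, \emph{On a problem of Pe\l czy\'nski: Milutin spaces, Dugundji spaces and AE(0-dim)}, Studia Math. \textbf{52} (1974), 23--31.

\bibitem{K} J. L. Kelley, \emph{Hyperspaces of a continuum}, Trans. Amer. Math. Soc. \textbf{52} (1942), 22--36.

\bibitem{M1} E. Michael, \emph{Continuous selections. I}, Ann. of Math. \textbf{63} (1956), 361--382.

\bibitem{M2} E. Michael, \emph{Selected selection theorems}, Amer. Math. Monthly \textbf{63} (1956), 233--238.

\bibitem{R} T. Radul, \emph{Idempotent measures: absolute retracts and soft maps}, Topol. Methods Nonlinear Anal. \textbf{56} (2020), 161--172; arXiv:1810.09140.

\bibitem{S1} E. V. Shchepin, \emph{Topology of limit spaces of uncountable inverse spectra}, Russian Math. Surveys \textbf{31} (1976), no. 5, 155--191.

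\bibitem{S2} E. V. Shchepin, \emph{Functors and uncountable powers of compacta}, Russian Math. Surveys \textbf{36} (1981), no. 3, 1--71.

\bibitem{TW} H. Toru\'nczyk, J. West, \emph{Fibrations and bundles with Hilbert cube manifold fibers}, Mem. Amer. Math. Soc. \textbf{80} (1989), no. 406.

\bibitem{U} V. V. Uspenskij, \emph{A selection theorem for $C$-spaces}, Topology Appl. \textbf{85} (1998), 351--374.

\bibitem{Z} M. Zarichnyi, \emph{Idempotent probability measures, I}, arXiv:math/0608754; see also \emph{Spaces and maps of idempotent measures}, Izv. Math. \textbf{74} (2010), 481--499.

\end{thebibliography}

\end{document}
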